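\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\SHC{S_k^{\mathrm{HC}}}
\def\SHP{S_k^{\mathrm{HP}}}
\def\SST{S_k^{\mathrm{ST}}}
\def\SPM{S_k^{\mathrm{PM}}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\m{\mathbf{m}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\R{\mathbb{R}}
\def\e{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Bollob\'as--Meir TSP Conjecture Holds in Dimension 16 and Above}
\author{Claude}
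\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_k$ be the least constant such that every finite subset of $[0,1]^k$ admits a tour in which the $k$-th powers of the edge lengths sum to at most $c_k$.
Bollob\'as and Meir conjectured in 1992 that $c_k = 2 \cdot k^{k/2}$, the value forced by two opposite vertices of the cube.
This is true for $k \leq 2$ and false for $k = 3$.
Gordeev recently proved that $c_k = k^{k/2} \cdot (2 + o_k(1))$ and $c_k \leq 2\e(k+1) \cdot k^{k/2}$, leaving the exact value undetermined for every $k > 2$.

We prove the conjecture for all $k \geq 16$ and show that pairs of opposite vertices are the only extremal sets.
We also find the exact constants for perfect matchings when $k \geq 16$, and for Hamiltonian paths and spanning trees when $k \geq 18$.
In the dimensions $3 \leq k \leq 15$, which remain open, we obtain $c_k \leq 2(k+2) \cdot k^{k/2}$.
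The proofs rest on a weighted packing inequality of Blichfeldt type.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We write $|\x|$ for the Euclidean norm of $\x \in \R^k$.
An \textit{edge} on a finite set $X \subseteq \R^k$ is a pair $e = \a\b$ of distinct points of $X$, and its length is $|e| := |\a - \b|$.
For a collection $E$ of edges, put $S_t(E) := \sum_{e \in E} |e|^t$.
By convention, a Hamiltonian cycle on two points uses their edge twice, and a Hamiltonian cycle on one point has no edges.

Following~\cite{G}, let $\SHC(X)$ be the minimum of $S_k(H)$ over Hamiltonian cycles $H$ on $X$, and let $\SHC$ be the supremum of $\SHC(X)$ over finite sets $X \subseteq [0,1]^k$.
Replacing cycles by Hamiltonian paths, spanning trees, or perfect matchings (with $|X|$ even) defines $\SHP$, $\SST$ and $\SPM$.

\begin{example}\label{ex:diag}
Call $X \subseteq [0,1]^k$ a \textit{diagonal} if it consists of two opposite vertices of the cube.
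These are at distance $\sqrt{k}$, so $\SHC \geq 2 \cdot k^{k/2}$ and $\SHP, \SST, \SPM \geq k^{k/2}$.
\end{example}

Newman~\cite[Problem~57]{N} showed that $S_2^{\mathrm{HC}} = 4$.
Bollob\'as and Meir~\cite{BM} proved that $\SHC \leq \frac{2}{3} \cdot 9^k \cdot k^{k/2}$, and conjectured that a diagonal is extremal in every dimension.
Balogh, Clemen and Dumitrescu~\cite{BCD} observed that for $k = 3$ the regular tetrahedron inscribed in the cube costs more, and they amended the statement as follows~\cite[Conjecture~5.5]{BCD}.

\begin{conjecture}[Bollob\'as--Meir conjecture]\label{conj:BM}
We have $\SHC = 2 \cdot k^{k/2}$ for $k \neq 3$, and $S_3^{\mathrm{HC}} = 2^{7/2}$.
\end{conjecture}

They verified the conjectured bound for subsets of $\{0,1\}^k$ with $k \geq 29$, and proved that $\SST = k^{k/2} \cdot (1 + o_k(1))$.
For arbitrary point sets, the upper bound on $\SHC$ stayed exponentially far from the conjecture until the following result~\cite[Theorems~1.7--1.9]{G}, which to our knowledge is the strongest to date.

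\begin{theorem}[Gordeev]\label{thm:G}
We have $\SHC = k^{k/2} \cdot (2 + o_k(1))$ and $\SHP = k^{k/2} \cdot (1 + o_k(1))$.
Moreover, $\SHC \leq 2\e(k+1) \cdot k^{k/2}$ for every $k$.
\end{theorem}

\subsection{New results}

We remove the error terms from Theorem~\ref{thm:G}, starting from an explicit dimension.
This leaves thirteen open cases of Conjecture~\ref{conj:BM}.

\begin{theorem}\label{thm:main}
Let $k \geq 16$.
Every finite set $X \subseteq [0,1]^k$ other than a diagonal has a Hamiltonian cycle $H$ with $S_k(H) < 2 \cdot k^{k/2}$.
In particular,
\[
\SHC = 2 \cdot k^{k/2}.
\]
\end{theorem}

The next theorem confirms the path version of the conjecture~\cite[Conjecture~5.6]{BCD} for $k \geq 18$.

\begin{theorem}\label{thm:HP}
Let $k \geq 18$.
Every finite set $X \subseteq [0,1]^k$ other than a diagonal has a Hamiltonian path $P$ with $S_k(P) < k^{k/2}$.
In particular,
\[
\SHP = k^{k/2}.
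\]
\end{theorem}

We do not settle the conjecture for $3 \leq k \leq 15$.
In that range we improve the linear bound of Theorem~\ref{thm:G} by means of the following result, which also enters the proofs of the two theorems above.

\begin{theorem}\label{thm:ball}
Let $k \geq 1$.
Every finite subset of a closed ball of radius $R$ in $\R^k$ has a Hamiltonian cycle $H$ with $S_k(H) \leq 2(k+2) \cdot (2R)^k$.
In particular,
\[
\SHC \leq 2(k+2) \cdot k^{k/2}.
\]
\end{theorem}

Since paths are trees, and an even cycle splits into two perfect matchings, we get the following.

\begin{corollary}
\leavevmode
\begin{enumerate}[(a)]
\item $\SST = k^{k/2}$ for $k \geq 18$.
\item $\SPM = k^{k/2}$ for $k \geq 16$, and $\SPM \leq (k+2) \cdot k^{k/2}$ for all $k$.
\end{enumerate}
\end{corollary}

\subsection{Overview}

Section~\ref{sec:packing} contains the weighted packing lemma.
In Section~\ref{sec:2opt} we apply it in $\R^{2k}$ to the oriented edges of a tour and deduce Theorem~\ref{thm:ball}.
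In Section~\ref{sec:codes} we apply it in $\R^k$ to bound the size of separated subsets of the cube.

Section~\ref{sec:two} combines these tools to cover any point set by two cheap paths.
The construction there is the one from~\cite[Section~5]{G}, which builds on the greedy algorithm of~\cite{BCD}; our contribution is its analysis.
In Section~\ref{sec:exact} we show that the two paths can be joined cheaply unless the set splits into two small clusters, in which case Theorem~\ref{thm:ball} applies.
This proves Theorems~\ref{thm:main} and~\ref{thm:HP}.
Section~\ref{sec:concl} discusses the remaining dimensions, and Appendix~\ref{ap:num} contains the numerical estimates.

\section{Weighted packing lemma}
\label{sec:packing}

Write $s_+ := \max(s, 0)$.
For equal radii, the following inequality is due to Blichfeldt~\cite{Bl}.
Its proof is a weighted form of the centroid computation in~\cite[Lemma~4.2]{G}.

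\begin{lemma}\label{lm:weighted}
Let $\z_1, \dots, \z_n \in \R^d$ and $r_1, \dots, r_n > 0$ satisfy $|\z_i - \z_j|^2 \geq r_i^2 + r_j^2$ for all $i \neq j$.
Then, for every $\z \in \R^d$,
\[
\sum_{i=1}^n \left( 1 - \frac{|\z - \z_i|^2}{r_i^2} \right)_+ \leq 1.
\]
\end{lemma}
\begin{proof}
After discarding the zero terms, we may assume that $n \geq 1$ and all terms are positive.
Put $q_i := r_i^{-2}$ and $q := \sum_i q_i$.
Then
\[
q \sum_i q_i |\z_i - \z|^2 = \sum_{i<j} q_i q_j |\z_i - \z_j|^2 + \Bigl| \sum_i q_i (\z_i - \z) \Bigr|^2 \geq \sum_{i<j} (q_i + q_j) = (n-1) q.
\]
Hence $\sum_i (1 - q_i |\z_i - \z|^2) \leq n - (n-1) = 1$.
\end{proof}

\section{Hamiltonian cycles in a ball}
\label{sec:2opt}

A \textit{path family} on $X$ is a graph on $X$ whose components are paths.
An isolated vertex counts as a path, and is both of its own ends.
We identify a path family with its edge set.

\begin{definition}
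A collection $E$ of edges is \textit{stable} if its edges can be oriented so that any two of them, $\a \to \b$ and $\a' \to \b'$, satisfy
\begin{equation}\label{eq:stable}
|\a - \a'|^2 + |\b - \b'|^2 \geq |\a - \b|^2 + |\a' - \b'|^2.
\end{equation}
\end{definition}

The next lemma is the classical 2-opt exchange~\cite{C}, applied to squared distances.

\begin{lemma}\label{lm:stable}
A Hamiltonian cycle on $X$ that minimizes $S_2$ is stable.
So is a path family on $X$ that minimizes $S_2$ among path families with the same number of edges.
\end{lemma}
\begin{proof}
The case $|X| \leq 2$ is immediate.
Otherwise, let $E$ be the cycle or path family in question, take a Hamiltonian cycle $H \supseteq E$, and orient $H$ cyclically.
Consider two edges $\a \to \b$ and $\a' \to \b'$ of $E$.
If they share a vertex, then $\b = \a'$ or $\b' = \a$, and~\eqref{eq:stable} is an equality.
If not, replacing them by $\a\a'$ and $\b\b'$ turns $H$ into another Hamiltonian cycle.
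It therefore turns $E$ into a Hamiltonian cycle or a path family, respectively, of the same size.
Now~\eqref{eq:stable} follows from minimality.
\end{proof}

For an edge $e$ with midpoint $\m_e$, define
\[
\varphi_e(\x) := \left( 1 - \frac{4|\x - \m_e|^2}{|e|^2} \right)_+.
\]
This function is supported on the ball with diameter $e$.
While~\cite{G} bounds the number of such balls through a point, we bound their total weight.

\begin{proposition}\label{prop:two}
If $E$ is stable, then $\sum_{e \in E} \varphi_e(\x) \leq 2$ for every $\x \in \R^k$.
\end{proposition}
\begin{proof}
To each oriented edge $e = \a \to \b$ assign the point $\z_e := (\a, \b) \in \R^{2k}$ and the radius $r_e := |e|$.
Then~\eqref{eq:stable} is exactly the hypothesis of Lemma~\ref{lm:weighted}.
For $\z := (\x, \x)$ we have
\[
|\z - \z_e|^2 = |\x - \a|^2 + |\x - \b|^2 = 2|\x - \m_e|^2 + \tfrac{1}{2}|e|^2,
\]
so the term corresponding to $e$ in Lemma~\ref{lm:weighted} equals $\frac{1}{2}\varphi_e(\x)$.
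\end{proof}

We integrate this inequality using Gordeev's half-ball argument~\cite[Lemma~2.2]{G}.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let the given ball $B$ be centered at the origin, and let $H$ be a Hamiltonian cycle minimizing $S_2$.
Take $e = \a\b \in H$.
If $|\z| \leq |e|/2$ and $\langle \z, \m_e \rangle \leq 0$, then
\[
|\m_e + \z|^2 \leq |\m_e|^2 + \tfrac{1}{4}|e|^2 = \tfrac{1}{2}\left( |\a|^2 + |\b|^2 \right) \leq R^2.
\]
Thus $B$ contains a half of the ball with diameter $e$.
With $V_k$ denoting the volume of the unit ball, it follows that
\[
\int_B \varphi_e \geq \frac{1}{2} \int_{\R^k} \varphi_e = \frac{V_k}{k+2} \left( \frac{|e|}{2} \right)^k.
\]
By Lemma~\ref{lm:stable} and Proposition~\ref{prop:two}, the left-hand sides sum to at most $2 V_k R^k$.
This gives the first claim, and the second is the case $R = \sqrt{k}/2$.
\end{proof}

From now on we use the normalization
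\[
p := \frac{k}{2}, \qquad \rho(\x, \y) := \frac{|\x - \y|^2}{k}, \qquad \rho(e) := \frac{|e|^2}{k}, \qquad w(E) := \frac{S_k(E)}{k^{k/2}} = \sum_{e \in E} \rho(e)^p.
\]
Thus $\rho \leq 1$ on the unit cube, with equality only for opposite vertices.
Short edges cannot reach far outside the cube, so they obey a much better bound than Theorem~\ref{thm:ball}.

\begin{lemma}\label{lm:short}
Let $E$ be a stable collection of edges in $[0,1]^k$ with $\rho(e) \leq t$ for all $e \in E$.
Then
\[
w(E) \leq \e (k+2) \left( 3^{-1/2} + \sqrt{t} \right)^k.
\]
\end{lemma}
\begin{proof}
Let $Q_e$ be the axis-parallel cube with center $\m_e$ and side $\ell_e := |e|\sqrt{3/(k+2)} \leq \sqrt{3t}$.
The mean of $4|\x - \m_e|^2/|e|^2$ over $Q_e$ is $k/(k+2)$, so $\int_{Q_e} \varphi_e \geq 2\ell_e^k/(k+2)$.
All the cubes $Q_e$ lie in one cube of side $1 + \sqrt{3t}$.
Integrating Proposition~\ref{prop:two} over it gives $\sum_e \ell_e^k \leq (k+2)(1 + \sqrt{3t})^k$.
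Finally, $\ell_e^k = 3^p \rho(e)^p (1 + 2/k)^{-p} \geq 3^p \rho(e)^p / \e$.
\end{proof}

\section{Separated sets in the cube}
\label{sec:codes}

For $0 < t \leq 1$, let $N(t)$ be the largest size of a set $Y \subseteq [0,1]^k$ in which all distinct $\y, \y'$ satisfy $\rho(\y, \y') \geq t$.
The function $N$ is non-increasing, and $N(t) \geq 2$.
For large $t$ we use Plotkin's argument~\cite{P}, in the form of~\cite[Lemma~3.1]{BCD}.

\begin{lemma}\label{lm:plotkin}
Let $i \geq 2$ be an integer.
For any $2i - 1$ points of $[0,1]^k$, the values of $\rho$ over all pairs sum to at most $i(i-1)$.
Consequently, $N(t) \leq 2i - 2$ for $t > i/(2i-1)$, and any three points of the cube satisfy
\begin{equation}\label{eq:three}
\rho(\x, \y) + \rho(\y, \z) + \rho(\z, \x) \leq 2.
\end{equation}
\end{lemma}
\begin{proof}
The sum is convex in each point, so we may assume that all points are vertices of the cube.
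Each coordinate then separates at most $i(i-1)$ of the $(2i-1)(i-1)$ pairs.
\end{proof}

For smaller $t$ we integrate Lemma~\ref{lm:weighted} against suitable measures.

\begin{lemma}\label{lm:measure}
Let $\mu$ be a measure on $\R^k$ of finite total mass $M$.
Suppose that for each $\y$ in the cube there is a probability measure $\mu_\y \leq \mu$ with $\frac{2}{k} \int |\x - \y|^2 \, d\mu_\y(\x) \leq \delta$.
Then $N(t) \leq Mt/(t - \delta)$ for every $t > \delta$.
\end{lemma}
\begin{proof}
Let $Y$ be as in the definition of $N(t)$.
Lemma~\ref{lm:weighted}, with all radii equal to $\sqrt{kt/2}$, gives $\sum_{\y \in Y} (t - \frac{2}{k}|\x - \y|^2)_+ \leq t$ for every $\x$.
Therefore
\[
Mt \geq \sum_{\y \in Y} \int \Bigl( t - \frac{2}{k}|\x - \y|^2 \Bigr) \, d\mu_\y(\x) \geq |Y| (t - \delta). \qedhere
\]
\end{proof}

Part~\ref{N:b} below extends to the solid cube the bound that shortening and Plotkin's inequality give for binary codes.

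\begin{proposition}\label{prop:N}
Let $k \geq 16$.
\begin{enumerate}[(a)]
\item\label{N:a} If $\frac{1}{2} \leq t \leq 1$, then $N(t) - 2$ is at most twice the number of $i \in \{2, \dots, k\}$ with $t \leq \frac{i}{2i-1}$.
\item\label{N:b} If $\frac{3}{10} \leq t \leq \frac{1}{2}$, then $N(t) \leq 4kt \cdot 2^{k(1-2t)}$.
\item\label{N:c} If $\frac{1}{6} \leq t \leq \frac{3}{10}$, then $N(t) \leq \left( \frac{k}{4t} + 4 \right) 2^{k/(8t)}$.
\item\label{N:d} If $0 < t \leq \frac{1}{6}$, then $N(t) \leq 6 \left( \frac{3}{4} + \frac{1}{\sqrt{5t}} \right)^k$.
\end{enumerate}
\end{proposition}
\begin{proof}
For~\ref{N:b} and~\ref{N:c} we translate the cube to $[-\frac{1}{2}, \frac{1}{2}]^k$.
Fix an integer $1 \leq s \leq k$ and a real $0 < \lambda \leq k/(2s)$.
Let $\mu$ give mass $1/\binom{k}{s}$ to every point with $s$ coordinates in $\{\pm\lambda/2\}$ and all other coordinates zero.
Then $M = 2^s$.

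To define $\mu_\y$, choose the $s$ nonzero positions uniformly at random and copy the signs from $\y$, treating $0$ as positive.
Clearly $\mu_\y \leq \mu$.
As $|y_j| \geq 2y_j^2$ and $y_j^2 \leq \frac{1}{4}$, the mean of $(x_j - y_j)^2$ under $\mu_\y$ is
\[
y_j^2 + \frac{s}{k} \left( \frac{\lambda^2}{4} - \lambda |y_j| \right)
\leq \left( 1 - \frac{2\lambda s}{k} \right) y_j^2 + \frac{\lambda^2 s}{4k}
\leq \frac{1}{4} \left( 1 - \frac{2\lambda s}{k} + \frac{\lambda^2 s}{k} \right).
\]
So Lemma~\ref{lm:measure} applies with $\delta = \frac{1}{2}(1 - 2\lambda s/k + \lambda^2 s/k)$.
In both parts we specify a number $\sigma \geq 0$ and take $s := \lceil \sigma \rceil + 1$.
Then $z := s - \sigma$ lies in $[1,2]$, whence $2^z \leq 2z \leq 4$.

\ref{N:b} Let $\sigma := k(1-2t)$.
We have $s \leq \lceil 2k/5 \rceil + 1 \leq k/2$ for $k \geq 16$, so we may take $\lambda = 1$.
Then $t - \delta = z/(2k)$, and $N(t) \leq 2kt \cdot 2^s/z \leq 4kt \cdot 2^\sigma$.

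\ref{N:c} Let $\sigma := k/(8t) \leq 3k/4$, so that $s \leq k$, and take $\lambda = k/(2s)$.
Then $\delta = k/(8s) = t\sigma/s$, and
\[
N(t) \leq 2^s \cdot \frac{s}{z} = 2^\sigma \left( \sigma \cdot \frac{2^z}{z} + 2^z \right) \leq (2\sigma + 4) 2^\sigma.
\]

\ref{N:a} Part~\ref{N:b} gives $N(t) \leq N(\frac{1}{2}) \leq 2k$.
Together with Lemma~\ref{lm:plotkin}, this is the claim.

\ref{N:d} Work in $[0,1]^k$ and put $h := \sqrt{5t} < 1$.
Let $\nu$ be the measure with density $1/h$ on $[0,1]$ and additional atoms of mass $\frac{3}{8}$ at $0$ and at $1$.
We claim that for each $y \in [0,1]$ there is a probability measure $\nu_y \leq \nu$ with $\int (x-y)^2 \, d\nu_y(x) \leq h^2/12$.
By symmetry, assume $y \leq \frac{1}{2}$.

If $y \geq h/8$, let $\nu_y$ be the distribution of $\max(U, 0)$, where $U$ is uniform on $[y - \frac{h}{2}, y + \frac{h}{2}]$.
Its atom at $0$ has mass at most $\frac{3}{8}$, so $\nu_y \leq \nu$.
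The integral is at most the variance of $U$, which is $h^2/12$.

If $y < h/8$, let $\nu_y := \nu_{h/8}$.
The integral is a convex function of $y \in [0, h/8]$.
It is at most $h^2/12$ at $y = h/8$, and at $y = 0$ it equals $(5/8)^3 h^2/3 < h^2/12$.
This proves the claim.

Now apply Lemma~\ref{lm:measure} to $\mu := \nu^{\otimes k}$ and $\mu_\y := \nu_{y_1} \otimes \dots \otimes \nu_{y_k}$, with $M = (\frac{3}{4} + \frac{1}{h})^k$ and $\delta = h^2/6 = 5t/6$.
\end{proof}

\section{Covering by two paths}
\label{sec:two}

Let $y_0 := 10^{-2}$, $y_1 := 6^{-1/2}$ and $u(y) := \frac{3}{4}y + 5^{-1/2}$.
Define $\Sigma_k := T_1 + \dots + T_5$, where
\begin{align*}
T_1 &:= 2 \sum_{i=2}^k \left( \Bigl( \frac{i}{2i-1} \Bigr)^p - 2^{-p} \right), &
T_2 &:= 2k^2 \int_{3/10}^{1/2} \left( 2^{1-2t} \sqrt{t} \right)^k dt, \\
T_3 &:= \int_{5/12}^{3/4} \left( k^2 + \frac{2k}{v} \right) \left( \frac{2^v}{\sqrt{8v}} \right)^k dv, &
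T_4 &:= 6u(y_0)^k + 6k \int_{y_0}^{y_1} \frac{u(y)^k}{y} \, dy, \\
T_5 &:= \e(k+2) \left( 3^{-1/2} + y_0 \right)^k.
\end{align*}
The following estimate is verified in Appendix~\ref{ap:num}.

\begin{lemma}\label{lm:num}
We have $\Sigma_k \leq 1.3$ for $k \geq 16$, and $\Sigma_k \leq 0.823$ for $k \geq 18$.
\end{lemma}

\begin{proposition}\label{prop:cover}
Let $k \geq 16$, and let $X \subseteq [0,1]^k$ be finite with $|X| \geq 2$.
Then there is a path family on $X$ with exactly two components $P_1, P_2$ such that $w(P_1) + w(P_2) \leq \Sigma_k$ and every edge has $\rho(e) \leq \frac{2}{3}$.
\end{proposition}
\begin{proof}
Put $t_0 := y_0^2$, and let $F$ be a path family on $X$ minimizing $\sum_{e \in F} (\rho(e) - t_0)$.
Deleting or adding an edge cannot decrease this sum.
Hence every edge of $F$ has $\rho(e) \leq t_0$, while ends of different paths of $F$ have $\rho \geq t_0$.
Moreover, $F$ minimizes $S_2$ among path families of its size, so $w(F) \leq T_5$ by Lemmas~\ref{lm:stable} and~\ref{lm:short}.
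If $F$ is a single path, delete any edge and we are done.

Otherwise, as long as there are at least three paths, add a shortest edge between ends of different paths.
Let $G$ be the set of added edges.
Each $e \in G$ has $\rho(e) \geq t_0$, and also $\rho(e) \leq \frac{2}{3}$ by~\eqref{eq:three}.

Fix $t \in [t_0, 1]$ and consider the first step, if any, that adds an edge with $\rho(e) \geq t$.
Just before this step, pick one end of each path.
The chosen points pairwise have $\rho \geq t$, so there are at most $N(t)$ paths.
Thus at most $N(t) - 2$ edges of $G$ have $\rho(e) \geq t$.
In particular $|G| \leq N(t_0)$, and so
\[
w(G) = \int_0^1 \left| \{ e \in G : \rho(e) \geq t \} \right| \, p t^{p-1} \, dt
\leq N(t_0) t_0^p + \int_{t_0}^1 (N(t) - 2) \, p t^{p-1} \, dt.
\]
We now insert the four bounds of Proposition~\ref{prop:N}.
The range $[\frac{1}{2}, 1]$ contributes at most $T_1$, and $[\frac{3}{10}, \frac{1}{2}]$ at most $T_2$.
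The range $[\frac{1}{6}, \frac{3}{10}]$ contributes at most $T_3$, by the substitution $v = 1/(8t)$.
The range $[t_0, \frac{1}{6}]$ and the term $N(t_0) t_0^p$ together contribute at most $T_4$, by the substitution $y = \sqrt{t}$.
\end{proof}

\section{Optimal upper bounds}
\label{sec:exact}

A diagonal leaves no room for an additive error, so sets that resemble a diagonal need a separate argument.
The next lemma provides it: a set that is far from some point of the cube is cheap to traverse.
Put
\[
\Gamma(g) := 2(k+2) \bigl( 4g(1-g) \bigr)^p.
\]

\begin{lemma}\label{lm:cluster}
Let $\frac{1}{2} \leq g \leq 1$ and $\b \in [0,1]^k$.
Suppose that $Y \subseteq [0,1]^k$ is finite and $\rho(\y, \b) \geq g$ for all $\y \in Y$.
Then every point of $Y$ is an end of a Hamiltonian path $P$ on $Y$ with $w(P) \leq \Gamma(g)$.
\end{lemma}
\begin{proof}
Move the center of the cube to the origin, so that all its points have squared norm at most $k/4$.
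For $\lambda := 2g - 1 \geq 0$ and $\y \in Y$,
\[
|\y + \lambda\b|^2 = (1+\lambda)|\y|^2 + \lambda(1+\lambda)|\b|^2 - \lambda|\y - \b|^2 \leq \frac{(1+\lambda)^2 k}{4} - \lambda g k = g(1-g)k.
\]
So $Y$ lies in a ball of radius $\sqrt{g(1-g)k}$, and Theorem~\ref{thm:ball} yields a Hamiltonian cycle $H$ on $Y$ with $w(H) \leq \Gamma(g)$.
Open $H$ at the prescribed point.
\end{proof}

Call a pair $(k, \theta)$ \textit{admissible} if either $k \geq 16$ and $\theta = 0.83$, or $k \geq 18$ and $\theta = 0.82$.

\begin{lemma}\label{lm:Phi}
If $(k, \theta)$ is admissible and $\theta \leq g < 1$, then
\[
\Phi(g) := g^p + (2 - 2g)^p + 2\Gamma(g) < 1.
\]
\end{lemma}
\begin{proof}
For $f(g) := g(1-g)$, the second derivative of $f^p$ is $p f^{p-2} \left( (p-1)(2g-1)^2 - 2f \right)$.
It is non-negative on $[0.82, 1]$ because $p \geq 8$.
Thus $\Phi$ is convex on $[\theta, 1]$.
Since $\Phi(1) = 1$, it is enough to show that $\Phi(\theta) < 1$.

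As $4\theta(1-\theta) < 0.6$, each of the three terms of $\Phi(\theta)$ decreases with $k$.
For $(k, \theta) = (16, 0.83)$ these terms are less than $0.2253$, $0.0002$ and $0.742$.
For $(k, \theta) = (18, 0.82)$ they are less than $0.1677$, $0.0002$ and $0.698$.
In both cases the sum is less than $1$.
\end{proof}

\begin{proposition}\label{prop:join}
Let $(k, \theta)$ be admissible, and let $X \subseteq [0,1]^k$ be finite with $|X| \geq 3$.
Then $X$ has a Hamiltonian path $P$ with one of the following properties:
\begin{enumerate}[(i)]
\item\label{join:i} $w(P) < 1$;
\item\label{join:ii} $w(P) \leq \Sigma_k + \theta^p + 2(2 - 2\theta)^p$, and $\rho(e) \leq \theta$ for all $e \in P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $P_1, P_2$ from Proposition~\ref{prop:cover}, with vertex sets $X_1, X_2$.
Choose $\x \in X_1$ and $\y \in X_2$ minimizing $g := \rho(\x, \y)$.
A vertex of the cube has only one opposite vertex and $|X| \geq 3$, so $g < 1$.

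Suppose that $g > \theta$.
Apply Lemma~\ref{lm:cluster} to $X_1$ with $\b = \y$, and to $X_2$ with $\b = \x$.
We get Hamiltonian paths on $X_1$ and $X_2$ ending at $\x$ and $\y$, respectively.
Joining them by $\x\y$ gives a path $P$ with $w(P) \leq g^p + 2\Gamma(g) \leq \Phi(g) < 1$, which is~\ref{join:i}.

Now suppose that $g \leq \theta$.
If some end of $P_1$ and some end of $P_2$ have $\rho \leq \theta$, joining them gives~\ref{join:ii}.
If not, then by~\eqref{eq:three} the two ends of $P_i$ have $\rho < 2 - 2\theta$, for $i = 1, 2$.
Close each $P_i$ into a cycle using the edge between its ends.
Open these cycles at $\x$ and $\y$, and add the edge $\x\y$.
The resulting path satisfies~\ref{join:ii}.
\end{proof}

Both remaining theorems are trivial for $|X| \leq 2$, so we assume that $|X| \geq 3$.

\begin{proof}[Proof of Theorem~\ref{thm:HP}]
Apply Proposition~\ref{prop:join} with $\theta = 0.82$.
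In case~\ref{join:i} we are done.
In case~\ref{join:ii}, Lemma~\ref{lm:num} gives $w(P) \leq 0.823 + 0.1677 + 0.0004 < 1$.
\end{proof}

For cycles we need one more step, which uses the exchange from the proof of Ore's theorem~\cite{O}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta = 0.83$.
Closing a path adds at most $1$ to $w$, so we are done whenever we find a Hamiltonian path with $w < 1$.
We may therefore assume that $P = \x_1 \dots \x_n$ is a path satisfying Proposition~\ref{prop:join}\ref{join:ii}.
Write $\a := \x_1$ and $\b := \x_n$.
By Lemma~\ref{lm:num},
\begin{equation}\label{eq:budget}
w(P) + 2\theta^p \leq 1.3 + 3 \cdot 0.2253 + 0.0004 < 2.
\end{equation}
If $\rho(\a, \b) \leq \theta$, adding $\a\b$ gives the required cycle.
So assume that $\rho(\a, \b) > \theta$, and let
\[
A := \{ \x \in X : \rho(\x, \b) > \theta \}, \qquad B := \{ \x \in X : \rho(\x, \a) > \theta \}.
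\]
Then $\a \in A$ and $\b \in B$.
Since $3\theta > 2$, inequality~\eqref{eq:three} shows that $A \cap B = \emptyset$.

Suppose that $\x_i \notin A$ and $\x_{i+1} \notin B$ for some $i < n$.
The Hamiltonian cycle
\[
\x_1 \dots \x_i \, \x_n \x_{n-1} \dots \x_{i+1} \, \x_1
\]
has only two edges outside $P$, namely $\x_i\b$ and $\x_{i+1}\a$.
Both have $\rho \leq \theta$, so we are done by~\eqref{eq:budget}.

Otherwise, let $j$ be the first index with $\x_j \notin A$.
The successor of every point outside $A$ lies in $B$, and hence outside $A$.
By induction, $\x_{j+1}, \dots, \x_n \in B$.
Thus $A \cup B$ contains every point of $X$ except possibly $\x_j$.
By Lemma~\ref{lm:cluster}, each of $A$ and $B$ has a Hamiltonian path with $w \leq \Gamma(\theta)$ and any prescribed end.

If $\x_j \in B$, take such paths ending at $\x_{j-1}$ and $\x_j$, and join them by the edge $\x_{j-1}\x_j$ of $P$.
This gives a Hamiltonian path on $X$ with $w \leq \theta^p + 2\Gamma(\theta) < 1$.

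If $\x_j \notin B$, take such paths ending at $\a$ and $\b$, and join them by the edges $\a\x_j$ and $\x_j\b$.
The numbers $\rho(\a, \x_j)$ and $\rho(\x_j, \b)$ are at most $\theta$, and by~\eqref{eq:three} their sum is less than $\theta + (2 - 2\theta)$.
By convexity, their $p$-th powers sum to at most $\theta^p + (2 - 2\theta)^p$.
So we obtain a Hamiltonian path on $X$ with $w \leq \Phi(\theta) < 1$.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Conjecture~\ref{conj:BM} remains open for $3 \leq k \leq 15$.
Sharper bounds on $N(t)$ may well lower our threshold, but the smallest dimensions appear to need other ideas.
As noted in~\cite{BCD}, the eight even-weight vertices of $\{0,1\}^4$ cost as much as a diagonal, so the strict inequality of Theorem~\ref{thm:main} fails for $k = 4$.

Nor can stability alone settle that case.
Consider the sixteen oriented edges $\a \to \a + \mathbf{v} \pmod 2$, where $\a \in \{0,1\}^4$ has even weight and $\mathbf{v} \in \{(1,1,0,0), (0,0,1,1)\}$.
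They satisfy~\eqref{eq:stable} and have $S_4 = 64$, which is twice the conjectured value.

Theorem~\ref{thm:ball} also applies to the variant of the problem, raised in~\cite{BCD}, in which $X \subseteq \R^k$ has diameter at most $1$.
By Jung's theorem, such a set lies in a ball of radius $\sqrt{k/(2k+2)}$.
Hence $\SHC(X) \leq 2(k+2) \left( \frac{2k}{k+1} \right)^{k/2}$, which replaces the factor $2\e(k+1)$ in~\cite[Section~6]{G} by $2(k+2)$.

\appendix

\section{Numerical estimates}
\label{ap:num}

\begin{proof}[Proof of Lemma~\ref{lm:num}]
We first check that each $T_j$ decreases with $k$ for $k \geq 16$.

The $i$-th summand of $T_1$ is $\int_{1/2}^{i/(2i-1)} p t^{p-1} \, dt$.
Passing from $k$ to $k+1$ multiplies it by at most $\frac{k+1}{k}\sqrt{2/3}$.
The one new summand is the smallest, so it increases the sum by a factor of at most $\frac{k}{k-1}$.
Altogether, $T_1$ is multiplied by at most $\frac{17}{15}\sqrt{2/3} < 1$.

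The terms $T_2, \dots, T_5$ are sums and integrals of expressions $q(k) f^k$.
Here $q$ is a polynomial of degree at most $2$ with non-negative coefficients, and $f < 0.76$ does not depend on $k$.
Indeed, $2^{1-2t}\sqrt{t} \leq 2/\sqrt{\e \ln 16} < 0.73$; the log-convex function $2^v/\sqrt{8v}$ is less than $0.74$ at both ends of $[\frac{5}{12}, \frac{3}{4}]$; and $u(y_1) < 0.754$.
As $(17/16)^2 \cdot 0.76 < 1$, these terms decrease as well.

It remains to justify the following upper bounds.
\[
\begin{array}{c|ccccc|c}
k & T_1 & T_2 & T_3 & T_4 & T_5 & \Sigma_k \\ \hline
16 & 0.167 & 0.572 & 0.366 & 0.185 & 0.010 & 1.300 \\
18 & 0.109 & 0.380 & 0.227 & 0.103 & 0.004 & 0.823
\end{array}
\]

\smallskip\noindent\textit{The term $T_1$.}
The sum $\sum_{i=2}^k \left( \frac{2i}{2i-1} \right)^p$ is less than $36.27$ for $k = 16$, and less than $44.66$ for $k = 18$.
So $T_1$ is less than $21.27/128$ and $27.66/256$, respectively.

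\smallskip\noindent\textit{The term $T_2$.}
For even $k$, put $Q(x) := \e^{-x} \sum_{j=0}^p x^j/j!$.
Integration by parts gives
\[
T_2 = \frac{2^{k+1} k^2 \, p!}{(k \ln 4)^{p+1}} \cdot \bigl( Q(0.3\,k \ln 4) - Q(0.5\,k \ln 4) \bigr).
\]
The two factors are less than $1.0412$ and $0.549$ for $k = 16$, and less than $0.659$ and $0.575$ for $k = 18$.

\smallskip\noindent\textit{The term $T_3$.}
The integrand is a product of log-convex functions, so it is convex, and the trapezoid rule overestimates the integral.
Its values at five equally spaced nodes are bounded above as follows.
\[
\begin{array}{c|ccccc}
v & 5/12 & 1/2 & 7/12 & 2/3 & 3/4 \\ \hline
k = 16 & 2.22 & 1.25 & 0.90 & 0.76 & 0.73 \\
k = 18 & 1.47 & 0.78 & 0.54 & 0.45 & 0.43
\end{array}
\]
Hence $T_3$ is at most $4.385/12$ and $2.72/12$, respectively.

\smallskip\noindent\textit{The term $T_4$.}
Put $a := u(0) = 5^{-1/2}$ and $b := u(y_1)$, and note that $a < 0.6\,b$.
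Integrating the identity
\[
\frac{u(y)^k - a^k}{y} = u'(y) \sum_{i=1}^k a^{k-i} u(y)^{i-1}
\]
over $[y_0, y_1]$, we get
\[
T_4 \leq 6 b^k \sum_{j=0}^{k-1} \frac{k}{k-j} \, 0.6^j + \left( 6k a^k \ln \frac{y_1}{y_0} + 6u(y_0)^k \right).
\]
For $k = 16$, we have $b^k < 0.01078$, the sum is less than $2.842$, and the expression in parentheses is less than $0.001$.
For $k = 18$, the corresponding bounds are $0.00612$, $2.787$ and $0.0003$.

\smallskip\noindent\textit{The term $T_5$.}
We have $3^{-1/2} + y_0 < 0.5874$, as well as $18\e \cdot 0.5874^{16} < 0.010$ and $20\e \cdot 0.5874^{18} < 0.004$.
\end{proof}

\end{document}
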